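# Strict separation for arbitrary singular potentials and optimal kinetic limits in the nonlocal Cahn–Hilliard equation with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal Cahn–Hilliard equation with a nonlocal dynamic boundary condition and kinetic parameter $L\in[0,\infty]$, in dimensions two and three. Under the hypotheses of the existence theory alone, we prove an explicit $L^\infty$ bound on the chemical potentials that is uniform in $L$. This gives instantaneous strict separation in the open case $L=0$, and removes the growth and compatibility conditions previously needed for $L>0$. For the logarithmic potential, the distance from the pure phases is at least $c\min\{t,1\}$, and this is sharp. We also improve the known rates $L^{1/2}$ as $L\to0$ and $L^{-1/4}$ as $L\to\infty$ to the optimal rates $L$ and $L^{-1}$.

## 1. Setting and results

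### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain with boundary $\Gamma$. Whenever $L=\infty$ or the limit $L\to\infty$ is involved, we take $\Gamma$ connected. This is implicit in [LW], which uses the Poincaré inequality on $\Gamma$. We consider the model of Knopf and Signori [KS]:

$$
\begin{aligned}
&\varphi_t=\Delta\mu, &&\mu=a_\Omega\varphi-J*\varphi+\beta(\varphi)+\pi(\varphi)&&\text{in }\Omega,\\
&\psi_t=\Delta_\Gamma\theta-\partial_{\mathbf n}\mu, &&\theta=a_\Gamma\psi-K\circledast\psi+\beta_\Gamma(\psi)+\pi_\Gamma(\psi)&&\text{on }\Gamma,\\
&L\,\partial_{\mathbf n}\mu=\theta-\mu &&&&\text{on }\Gamma.
\end{aligned}
$$

For $L=\infty$ the last condition means $\partial_{\mathbf n}\mu=0$. The convolutions are taken over $\Omega$ and $\Gamma$, and $a_\Omega=J*1$, $a_\Gamma=K\circledast1$. We assume the basic hypotheses of Lv and Wu [LW].

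* **(A1)** $J\in W^{1,1}(\mathbb R^d)$ and $K\in W^{2,r}(\mathbb R^d)$, $r>1$, are even and nonnegative. Moreover $a_*=\inf a_\Omega>0$ and $a_\circledast=\inf a_\Gamma>0$.
* **(A2)** $\beta,\beta_\Gamma\in C^1(-1,1)\cap L^1(-1,1)$ vanish at $0$, tend to $\pm\infty$ at $\pm1$, and satisfy $\beta',\beta_\Gamma'\ge\alpha>0$.
* **(A3)** $\pi,\pi_\Gamma$ are differentiable, with Lipschitz constants $\gamma_1<a_*+\frac{\alpha}{1+\alpha}$ and $\gamma_2<a_\circledast+\frac{\alpha}{1+\alpha}$.

The *logarithmic case* is $\beta(s)=\beta_\Gamma(s)=\frac\Theta2\ln\frac{1+s}{1-s}$ with $\Theta>0$.

We regard a pair $z=(z_\Omega,z_\Gamma)$ as a function on $X=\Omega\sqcup\Gamma$, with measure $dx+dS$. We write $\|\cdot\|_p$ for the norm of $\mathcal L^p=L^p(X)$, $(\cdot,\cdot)$ for the $\mathcal L^2$ product, and $\langle z\rangle_O$ for the mean over $O$. Set

$$\mathcal H^k=H^k(\Omega)\times H^k(\Gamma),\qquad [z]=z_\Gamma-z_\Omega|_\Gamma .$$

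Let $\mathcal D_L=\mathcal H^1$ for $L>0$, and $\mathcal D_0=\{z\in\mathcal H^1:[z]=0\}$. Define

$$\mathfrak a_L(z,\zeta)=\int_\Omega\nabla z_\Omega\cdot\nabla\zeta_\Omega+\int_\Gamma\nabla_\Gamma z_\Gamma\cdot\nabla_\Gamma\zeta_\Gamma+\frac1L\int_\Gamma[z][\zeta],$$

omitting the last term when $L\in\{0,\infty\}$, and put $\mathfrak a_L(z)=\mathfrak a_L(z,z)$.

Let $u=(\varphi,\psi)$, $w=(\mu,\theta)$, $a=(a_\Omega,a_\Gamma)$ and $\mathbb Ju=(J*\varphi,K\circledast\psi)$. Set

$$g(x,s)=a(x)s+\beta_x(s)+\pi_x(s),$$

where $\beta_x,\pi_x$ are the bulk or surface nonlinearities according to whether $x\in\Omega$ or $x\in\Gamma$. We usually suppress $x$. By (A2) and (A3), $g_s:=\partial_sg\ge c_0>0$. The operator $\mathbb J$ is bounded on $\mathcal L^\infty$, and from $\mathcal L^2$ to $\mathcal H^1\subset\mathcal L^6$ [LW, Lemma A.2].

Let $u_0=(\varphi_0,\psi_0)$ be measurable with $|u_0|\le1$, and let $\eta\in(0,1)$. Call $(u_0,L)$ *$\eta$-admissible* if at least one of the following holds:

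* **(i)** $L\le1/\eta$ and $|\langle u_0\rangle_X|\le1-\eta$.
* **(ii)** $|\langle\varphi_0\rangle_\Omega|\le1-\eta$ and $|\langle\psi_0\rangle_\Gamma|\le1-\eta$, with $L\in[0,\infty]$ arbitrary.

Hypothesis (A4) of [LW] says exactly that $(u_0,L)$ is $\eta$-admissible for some $\eta$.

By [LW, Theorems 2.1 and 2.2], there is then a unique global weak solution $(u,w)=(u^L,w^L)$ with $u(0)=u_0$. For every $T<\infty$ it satisfies

$$u\in H^1(0,T;\mathcal D_L')\cap L^2(0,T;\mathcal H^1)\cap C([0,T];\mathcal L^2),\qquad w\in L^2(0,T;\mathcal D_L),$$

together with $|u|<1$ a.e. and

$$\langle u_t,\zeta\rangle+\mathfrak a_L(w,\zeta)=0\quad(\zeta\in\mathcal D_L),\qquad w=g(u)-\mathbb Ju. \tag{1.1}$$

It also satisfies the energy identity. Since the energy is bounded on $\{|u|\le1\}$, this gives

$$\int_0^\infty\mathfrak a_L(w)\,dt\le C,\tag{1.2}$$

with $C$ independent of $u_0$ and $L$.

### 1.2 Previous results

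**Separation for the Neumann problem.** Gal, Giorgini and Grasselli [GGG] proved instantaneous strict separation for $d=2$. Poiatti [P] proved it for $d=3$; see also Giorgini [G]. The weakest assumptions I know of are the following, as $\delta\to0$.

* For $d=2$: $|\beta(\pm(1-\delta))|\ge c|\ln\delta|^\kappa$ with $\kappa>1/2$ (Gal and Poiatti [GP]).
* For $d=3$: the same bound with some $\kappa>0$, together with $\beta'(\pm(1-\delta))\ge c/\delta$ and monotonicity of $\beta'$ near $\pm1$ [LW].

Growth conditions of this kind are still assumed in the recent account [M, Theorem 2.3].

**Separation for the coupled problem.** For $0<L<\infty$, separation is proved in [LW, Theorem 2.6] under the conditions above and the further condition $\beta=\beta_\Gamma$. The case $L=0$ is left open there. The results of the sequel [LW2] that rely on separation are also restricted to $0<L<\infty$.

**Rates.** Assuming also $J\in L^2$, [LW, Theorem 2.4] gives the rates $L^{1/2}$ as $L\to0$ and $L^{-1/4}$ as $L\to\infty$. For the Yosida approximation, the rate $\varepsilon^{1/2}$ is due to Gwiazda, Skrzeczkowski and Trussardi [GST] in the Neumann case. It is extended to the coupled problem in [LW, Theorem 2.3], assuming $J\in L^2$, $\gamma_1<a_*$ and $\gamma_2<a_\circledast$.

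### 1.3 New results

Throughout, only (A1)–(A3) and admissibility are assumed. Put

$$\sigma(t)=\min\{t,1\},\qquad \Lambda(\delta)=\max_{|s|\le1-\delta}\max\{|\beta(s)|,|\beta_\Gamma(s)|\}\quad(0<\delta\le1).$$

**Theorem 1 (separation).** There is a constant $C$, depending only on $\eta$, $\Omega$, the kernels and the nonlinearities, such that for every $\eta$-admissible $(u_0,L)$,

$$\|w(t)\|_\infty\le\Lambda(\sigma(t))+C\qquad\text{for all }t>0.\tag{1.3}$$

Hence for every $\tau>0$ there is $\delta_\tau>0$, common to all $\eta$-admissible pairs, with $\|u(t)\|_\infty\le1-\delta_\tau$ for all $t\ge\tau$.

In the logarithmic case,

$$1-\|u(t)\|_\infty\ge c\,\sigma(t)\qquad\text{for all }t>0.\tag{1.4}$$

This is sharp: if $\varphi_0=1$ on a ball, then $1-\|u(t)\|_\infty\le C't$ for $0<t\le1$.

Bound (1.3) is new even for the Neumann problem. With $X=\Omega$ and $g=\beta$, its proof applies unchanged to the weak solutions of [GGG], for any even $J\in W^{1,1}_{\rm loc}(\mathbb R^d)$.

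**Theorem 2 (optimal kinetic limits).** Fix $T<\infty$ and $u_0$ with $|u_0|\le 1$.

**(a)** If $|\langle u_0\rangle_X|<1$, then for $0<L\le1$,

$$\|u^L-u^0\|_{L^\infty(0,T;\mathcal D_0')}+\|u^L-u^0\|_{L^2(0,T;\mathcal L^2)}\le CL.$$

**(b)** If $|\langle\varphi_0\rangle_\Omega|<1$ and $|\langle\psi_0\rangle_\Gamma|<1$, then for $1\le L<\infty$,

$$\|u^L-u^\infty\|_{L^\infty(0,T;(\mathcal H^1)')}+\|u^L-u^\infty\|_{L^2(0,T;\mathcal L^2)}\le C/L.$$

**(c)** Under the hypothesis of (b), either $u^L|_{[0,T]}$ is the same for all $L\in[0,\infty]$, or both rates are exact:

$$\liminf_{L\to0}L^{-1}\|u^L-u^0\|_{L^2(0,T;\mathcal L^2)}>0,\qquad\liminf_{L\to\infty}L\,\|u^L-u^\infty\|_{L^2(0,T;\mathcal L^2)}>0.$$

The constants may depend on $T$ and $u_0$, but not on $L$. The norms are equivalent to those in [LW]. The initial data need not be regular, compatible or separated.

**Theorem 3 (Yosida approximation).** Consider the logarithmic case with $0<L<\infty$. Let $u_\varepsilon$ be the weak solution with datum $u_0$ when $\beta$ is replaced by $\beta_\varepsilon=\varepsilon^{-1}(I-(I+\varepsilon\beta)^{-1})$, as constructed in [LW, Proposition 3.1]. For small $\varepsilon$,

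$$\|u_\varepsilon-u\|_{L^\infty(0,T;(\mathcal H^1)')}+\|u_\varepsilon-u\|_{L^2(0,T;\mathcal L^2)}\le C\varepsilon|\ln\varepsilon|^{3/2}.$$

I do not claim that the logarithmic factor is optimal.

**Method.** The De Giorgi arguments of [P, G, GP, LW] truncate the phase variable. For $L=0$ these truncations are not admissible test functions. We truncate the chemical potential instead, and handle the time derivative with primitives in the spirit of Alt and Luckhaus [AL]. Above the level $\Lambda(\delta)+C$, the phase variable has room at most $\delta$ to move. Rescaling time by $\delta$ then gives an iteration in which the shape of the potential no longer appears.

Theorem 2(a) rests on a boundary flux estimate, obtained from the classical Rellich identity and the constraint $|\varphi|\le1$. Theorem 2(b) uses a mass corrector supported away from the pure phases.

## 2. Preliminary estimates

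In Sections 2 and 3, the constants $c,C>0$ have the dependence stated in Theorem 1. Write $f=\mathbb Ju$. Fix $C_0$ such that

$$|a(x)s+\pi_x(s)|+|f(x,t)|\le C_0\qquad\text{for }|s|\le1.$$

In particular, $|w-\beta_x(u)|\le C_0$.

The kernel of $\mathfrak a_L$ consists of the constants if $L<\infty$, and of pairs of constants if $L=\infty$. For $v\in\mathcal D_L'$ annihilating this kernel, let $S_Lv$ be the solution of $\mathfrak a_L(S_Lv,\cdot)=\langle v,\cdot\rangle$ that is orthogonal to the kernel. Set

$$\|v\|_{*,L}=\mathfrak a_L(S_Lv)^{1/2}=\sup\{\langle v,\zeta\rangle:\zeta\in\mathcal D_L,\ \mathfrak a_L(\zeta)\le1\}.$$

Since $\mathfrak a_L=\mathfrak a_0$ on $\mathcal D_0$, we have $\|v\|_{\mathcal D_0'}\le\|v\|_{*,0}\le\|v\|_{*,L}$.

For every $\epsilon>0$,

$$\|\mathbb Jv\|_2\le\epsilon\|v\|_2+C_\epsilon\|v\|_{\mathcal D_0'}\qquad(v\in\mathcal L^2).\tag{2.1}$$

Otherwise there would be $v_n$ with $\|v_n\|_2=1$, $\|\mathbb Jv_n\|_2\ge\epsilon$ and $v_n\to0$ in $\mathcal D_0'$. As $\mathcal D_0$ is dense in $\mathcal L^2$, we would have $v_n\rightharpoonup0$ in $\mathcal L^2$, contradicting the compactness of $\mathbb J$. This replaces the Hilbert–Schmidt argument of [GST, LW]. It follows that, uniformly in $L$,

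$$|(\mathbb Jv,v)|\le\epsilon\|v\|_2^2+C_\epsilon\|v\|_{*,L}^2\tag{2.2}$$

for $v\in\mathcal L^2$ orthogonal to the kernel.

The next lemma is a weighted form of the difference quotient estimate in [GGG, LW].

**Lemma 1.** We have $u\in H^1_{\rm loc}((0,\infty);\mathcal L^2)$ and

$$\operatorname*{ess\,sup}_{t>0}\ \sigma(t)\,\mathfrak a_L(w(t))+\int_0^\infty\sigma(t)\int_Xg_s(u)\,|u_t|^2\,dt\le C.$$

*Proof.* For $h>0$ let

$$v=\frac{u(\cdot+h)-u}{h},\qquad G=\frac{g(u(\cdot+h))-g(u)}{h},$$

so that $Gv\ge c_0v^2$. By (1.1), $\|u_t\|_{*,L}^2=\mathfrak a_L(w)$. Hence $\int_0^\infty\|v\|_{*,L}^2\le C$ by (1.2).

Test the equation for $v$ with $S_Lv$ and use (2.2) with $\epsilon=c_0/2$. This gives

$$\frac d{dt}\|v\|_{*,L}^2+(G,v)\le C\|v\|_{*,L}^2.$$

Multiplying by $\sigma$ and integrating, we obtain

$$\sigma(t)\|v(t)\|_{*,L}^2+\int_0^t\sigma\,(G,v)\le C$$

for all $t$ and $h$. Letting $h\to0$ gives the $H^1_{\rm loc}$ regularity and the first bound. Then $Gv\to g_s(u)|u_t|^2$ a.e., and Fatou's lemma gives the second bound. ∎

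**Lemma 2.** There are $k_*\ge0$ and $C$ such that, for a.e. $t>0$ and all $k\ge k_*$, the functions $z=(\pm w(t)-k)^+$ satisfy

$$\|z\|_6^2\le C\,\mathfrak a_L(z).\tag{2.3}$$

Consequently,

$$\|w(t)\|_{\mathcal H^1}^2\le C\big(1+\mathfrak a_L(w(t))\big).\tag{2.4}$$

*Proof.* Let $O\in\{X,\Omega,\Gamma\}$ and $\lambda\in(0,1)$. If $\langle u\rangle_O\le1-\lambda$, then $u\le1-\lambda/2$ on a subset of $O$ of measure at least $\lambda|O|/4$. Therefore

$$\langle u\rangle_O\le1-\lambda\quad\Longrightarrow\quad\big|O\cap\{w\le\Lambda(\lambda/2)+C_0\}\big|\ge\lambda|O|/4.\tag{2.5}$$

The same holds for $(-u,-w)$. Also, if $z$ vanishes on a set $A\subset O$, then

$$|\langle z\rangle_O|\,|A|^{1/6}\le\|z-\langle z\rangle_O\|_{L^6(O)}.\tag{2.6}$$

*Case $L\le1/\eta$.* The mean $\langle u\rangle_X$ is conserved and has modulus at most $1-\eta$. The Poincaré–Sobolev inequality for the fixed form $\mathfrak a_{1/\eta}$ gives

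$$\|z-\langle z\rangle_X\|_6^2\le C\mathfrak a_{1/\eta}(z)\le C\mathfrak a_L(z)\qquad(z\in\mathcal D_L).$$

With (2.5) and (2.6), this proves (2.3).

*Case $L>1/\eta$.* Now (ii) holds. We claim that $m_\Omega=\langle\varphi\rangle_\Omega$ and $m_\Gamma=\langle\psi\rangle_\Gamma$ stay in $[-1+\eta',1-\eta']$ for a uniform $\eta'>0$. Then (2.3) follows by applying the preceding argument on $\Omega$ and on $\Gamma$ separately.

For $L=\infty$ both means are conserved. For $L<\infty$,

$$|\Omega|\,m_\Omega'=-|\Gamma|\,m_\Gamma'=\frac1L\int_\Gamma[w].$$

By (1.2), each mean moves by at most $C\sqrt t$ on $[0,t]$. So both have modulus at most $1-\eta/2$ up to a uniform time $t_0>0$. For a.e. $t\ge t_0$, Lemma 1 gives

$$\|\mu-\langle\mu\rangle_\Omega\|_{H^1(\Omega)}+\|\theta-\langle\theta\rangle_\Gamma\|_{H^1(\Gamma)}\le C.\tag{2.7}$$

Suppose that $m_\Omega(t)>1-\eta'$ at such a time, where $\eta'\le\eta/2$. Conservation of total mass gives $m_\Gamma(t)\le m_\Gamma(0)\le1-\eta$. Hence $\langle\theta\rangle_\Gamma\le C$ by (2.5) and (2.7). On the other hand, $\varphi\ge1-2\eta'$ on at least half of $\Omega$, so $\langle\mu\rangle_\Omega\ge\beta(1-2\eta')-C$. By (2.7) and the trace theorem,

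$$\int_\Gamma[w]\le C-|\Gamma|\,\beta(1-2\eta'),$$

with $C$ independent of $\eta'$. Choose $\eta'$ so small that the right side is negative. Then $m_\Omega'<0$ a.e. on $\{m_\Omega>1-\eta'\}$, which forces $m_\Omega\le1-\eta'$ for all time. The other three bounds follow by changing signs or exchanging the two means.

Finally, (2.4) follows from (2.3) with $k=k_*$, because $\mathfrak a_L(z)\le\mathfrak a_L(w)$. ∎

## 3. The bound on the chemical potential

### 3.1 A truncated energy inequality

Let $b(x,\cdot):\mathbb R\to(-1,1)$ be the inverse of $g(x,\cdot)$. It is increasing and $c_0^{-1}$-Lipschitz. Define

$$B(x,s,\lambda)=\int_{-1}^s(g(x,r)-\lambda)^+\,dr .$$

This is finite by (A2), and

$$\partial_sB=(g(s)-\lambda)^+,\qquad\partial_\lambda B=-(s-b(\lambda))^+.$$

For $k\in\mathbb R$ put

$$z_k=(w-k)^+,\qquad y_k=(u-b(k+f))^+,\qquad B_k=B(\cdot,u,k+f).$$

Since $g(u)-(k+f)=w-k$, monotonicity of $g$ gives, for $l>k$,

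$$0\le B_l\le B_k\le y_kz_k,\qquad (l-k)\,y_l\le B_k.\tag{3.1}$$

If $k\ge\Lambda(\delta)+C_0$, then $b(k+f)\ge1-\delta$, and so

$$0\le y_k\le\delta\,\mathbf 1_{\{w>k\}}.\tag{3.2}$$

**Lemma 3.** The function $t\mapsto\int_XB_k$ is locally absolutely continuous on $(0,\infty)$, and

$$\frac d{dt}\int_XB_k+\mathfrak a_L(z_k)\le\int_Xy_k|f_t|.\tag{3.3}$$

*Proof.* For $N>0$, the function $B(x,s,\lambda)-B(x,s,\lambda+N)$ is $C^1$ in $(s,\lambda)\in[-1,1]\times\mathbb R$, with bounded derivatives. Since $u,f\in H^1_{\rm loc}((0,\infty);\mathcal L^2)$, the chain rule gives

$$\frac d{dt}\int_X(B_k-B_{k+N})=(u_t,\min\{z_k,N\})-(f_t,y_k-y_{k+N}).$$

Integrate in time and let $N\to\infty$. Dominated convergence yields

$$\frac d{dt}\int_XB_k=(u_t,z_k)-(f_t,y_k).$$

Truncation commutes with the trace, so $z_k\in\mathcal D_L$, including when $L=0$. Hence

$$(u_t,z_k)=-\mathfrak a_L(w,z_k)\le-\mathfrak a_L(z_k).$$

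For the coupling term we used $(p-q)(p^+-q^+)\ge(p^+-q^+)^2$. ∎

### 3.2 Proof of (1.3)

**Step 1: rescaling.** Fix $t_*>0$ and set $\delta=\sigma(t_*)$. Write $t=t_*+\delta s$ with $s\in[-\frac12,0]$, so that $\sigma(t)\ge\delta/2$. Let $k_0=\Lambda(\delta)+C_0+k_*$. For $k\ge k_0$ define

$$E_k(s)=\frac1\delta\int_XB_k,\qquad P_k(s)=\frac1\delta\int_Xy_k,\qquad h(s)=\delta\|f_t\|_6 .$$

Lemma 1 and the bound $\|f_t\|_6\le C\|u_t\|_2$ give

$$\int_{-1/2}^0h^2\,ds=\delta\int_{t_*-\delta/2}^{t_*}\|f_t\|_6^2\,dt\le C.\tag{3.4}$$

By (3.2), $\|y_k/\delta\|_{6/5}\le P_k^{5/6}$. Thus (3.3) and (2.3) imply

$$\frac{dE_k}{ds}+c\|z_k\|_6^2\le h\,P_k^{5/6}.\tag{3.5}$$

From (3.1) and (3.2), for $l>k\ge k_0$,

$$E_l\le E_k\le\|z_k\|_1,\qquad P_k\le|\{w>k\}|,\qquad P_l\le\frac{E_k}{l-k}.\tag{3.6}$$

No constant in (3.4)–(3.6) depends on $\delta$.

**Step 2: an initial bound.** Let $E=E_{k_0}$. By (3.5) and (3.6), $E'+c_1E^2\le C_1h$. So the function $\widetilde E(s)=E(s)-C_1\int_{-1/2}^sh$ satisfies

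$$\widetilde E'\le-c_1(\widetilde E^+)^2 .$$

Whatever its initial value, $\widetilde E(-\frac14)\le4/c_1$. Hence $E(-\frac14)\le C$. Integrating (3.5) from $-\frac14$ gives a uniform constant $A$ with

$$\sup_{[-1/4,0]}E_{k_0}+\int_{-1/4}^0\|z_{k_0}\|_6^2\,ds\le A.$$

**Step 3: iteration.** For $R>0$ set

$$k_n=k_0+R(1-2^{-n}),\qquad\epsilon_n=k_{n+1}-k_n=R2^{-n-1},\qquad s_n=-\tfrac18-2^{-n-3},$$

and

$$U_n=\sup_{[s_n,0]}E_{k_n}+\int_{s_n}^0\|z_{k_n}\|_6^2\,ds .$$

Then $U_n\le U_0\le A$. Integrate (3.5) at level $k_{n+1}$ from a starting time in $[s_n,s_{n+1}]$, and average over that starting time. With (3.4) this gives

$$U_{n+1}\le C2^n\int_{s_n}^0E_{k_{n+1}}\,ds+C\Big(\int_{s_n}^0P_{k_{n+1}}^{5/3}\,ds\Big)^{1/2}.\tag{3.7}$$

On $[s_n,0]$, (3.6) and Chebyshev's inequality give

$$E_{k_{n+1}}\le\min\{U_n,\ \epsilon_n^{-5}\|z_{k_n}\|_6^6\},\qquad P_{k_{n+1}}\le\min\{\epsilon_n^{-1}U_n,\ \epsilon_n^{-6}\|z_{k_n}\|_6^6\}.$$

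In each case use the second bound to the power $1/3$ and the first bound for the remaining power:

$$E_{k_{n+1}}\le\epsilon_n^{-5/3}U_n^{2/3}\|z_{k_n}\|_6^2,\qquad P_{k_{n+1}}^{5/3}\le\epsilon_n^{-10/3}U_n^{4/3}\|z_{k_n}\|_6^2.$$

Inserting these in (3.7) and using $U_n\le A$, we obtain

$$U_{n+1}\le C\epsilon_n^{-5/3}\big(2^nU_n^{5/3}+U_n^{7/6}\big)\le C_2R^{-5/3}\,8^n\,U_n^{7/6}.$$

Choose $R$ with $R^{5/3}=8^6C_2A^{1/6}$. By induction, $U_n\le A\,8^{-6n}$. Therefore $w\le k_0+R$ a.e. on $X\times(t_*-\delta/8,t_*)$.

This inequality is equivalent to $u\le b(k_0+R+f)$. It persists at $t=t_*$, because $u$ and $f$ are continuous in $\mathcal L^2$. The lower bound follows by applying the argument to $(-u,-w)$, with $g(s)$ replaced by $-g(-s)$. This proves (1.3).

It follows that

$$|\beta_x(u(t))|\le\Lambda(\sigma(t))+C\quad\text{a.e. on }X.\tag{3.8}$$

Since $\beta$ and $\beta_\Gamma$ diverge at $\pm1$, strict separation follows. ∎

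## 4. The logarithmic case

In this case (3.8) gives

$$\frac{1+|u|}{1-|u|}\le C\,\frac{2-\sigma}{\sigma},$$

which implies (1.4).

Now suppose $\varphi_0=1$ on a ball in $\Omega$. Let $\zeta=\zeta_0^4$, where $\zeta_0\not\equiv0$ is smooth and compactly supported in this ball. Constants may now depend on $\zeta_0$, and $|\Delta\zeta|\le C\zeta^{1/2}$. Put $v=1-\varphi$ and $N(t)=\int_\Omega v\zeta$. Then $N(0)=0$ and

$$N'=-\int_\Omega\mu\,\Delta\zeta=-\int_\Omega\Big(\mu+\frac\Theta2\ln t\Big)\Delta\zeta .$$

By (1.3), $N(t)=O(t|\ln t|)$ as $t\to0$.

For $t\le1$, (1.4) gives $ct\le v\le2-ct$. Hence

$$\Big|\mu+\frac\Theta2\ln t\Big|\le C_0+\frac\Theta2\Big(\Big|\ln\frac vt\Big|+|\ln(2-v)|\Big)\le C\Big(1+\sqrt{v/t}\Big).$$

Here we used that $|\ln(2-v)|\le\ln 2$ when $v\le1$, and $|\ln(2-v)|\le|\ln(ct)|\le C\sqrt{v/t}$ when $v\ge1$.

Consequently,

$$N'\le C+C\sqrt{N/t}\le C+\frac N{2t},$$

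that is, $(t^{-1/2}N)'\le Ct^{-1/2}$. Since $t^{-1/2}N(t)\to0$ as $t\to0$, we get $N(t)\le Ct$. Thus $\operatorname{ess\,inf}v(t)\le C't$. This completes the proof of Theorem 1. ∎

## 5. The limit $L\to0$

From now on, constants may also depend on $T$ and $u_0$.

We use bulk–surface elliptic regularity [KL, Theorem 3.3]. If $v\in\mathcal L^2$ has mean zero, then $Z^0=S_0v$ satisfies $\|Z^0\|_{\mathcal H^2}\le C\|v\|_2$ and

$$-\Delta Z^0_\Omega=v_\Omega,\qquad-\Delta_\Gamma Z^0_\Gamma+\partial_{\mathbf n}Z^0_\Omega=v_\Gamma .$$

Since $[Z^0]=0$, integration by parts gives, for every $L>0$,

$$\mathfrak a_L(Z^0,\zeta)=(v,\zeta)-\int_\Gamma\partial_{\mathbf n}Z^0_\Omega\,[\zeta]\qquad(\zeta\in\mathcal H^1).\tag{5.1}$$

**Lemma 4.** For such $v$ and $0<L<\infty$,

$$\|[S_Lv]\|_{L^2(\Gamma)}\le CL\,\|v\|_{*,L}^{1/2}\|v\|_2^{1/2}.$$

*Proof.* Let $Z=S_Lv$. By (5.1) with $\zeta=Z-Z^0$,

$$\frac1L\|[Z]\|_{L^2(\Gamma)}^2\le\mathfrak a_L(Z-Z^0)=\int_\Gamma\partial_{\mathbf n}Z^0_\Omega\,[Z].$$

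So $\|[Z]\|_{L^2(\Gamma)}\le L\|\partial_{\mathbf n}Z^0_\Omega\|_{L^2(\Gamma)}$. The multiplicative trace inequality gives

$$\|\partial_{\mathbf n}Z^0_\Omega\|_{L^2(\Gamma)}^2\le C\|\nabla Z^0_\Omega\|_{L^2(\Omega)}\|Z^0_\Omega\|_{H^2(\Omega)}\le C\|v\|_{*,0}\|v\|_2 .$$

Finally, $\|v\|_{*,0}\le\|v\|_{*,L}$. ∎

For a.e. $t$, the function $w^0+S_0u^0_t$ is constant on $X$. By Lemma 1, $w^0(t)\in\mathcal H^2$. Put $q^0=\partial_{\mathbf n}\mu^0$. Then (5.1) yields

$$(u_t^0,\zeta)+\mathfrak a_L(w^0,\zeta)=-\int_\Gamma q^0[\zeta]\qquad(\zeta\in\mathcal H^1).\tag{5.2}$$

The key point is the integrability of this flux near $t=0$.

**Lemma 5.** $q^0\in L^{4/3}(0,T;L^2(\Gamma))$.

*Proof.* Drop the superscript $0$. For a.e. fixed $t$, put

$$Q=\|q\|_{L^2(\Gamma)},\qquad M=g_s(\varphi)\ge c_0,\qquad D=1+\mathfrak a_0(w),\qquad P=\int_\Omega M\varphi_t^2.$$

By Theorem 1 the chain rule applies to $\beta(\varphi)$. It gives

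$$\nabla\mu=M\nabla\varphi+\mathbf h,\qquad \mathbf h=\varphi\nabla a_\Omega-\nabla J*\varphi,\qquad|\mathbf h|\le2\|\nabla J\|_{L^1}.\tag{5.3}$$

For $0<\ell\le1$ let $\omega=(1-\operatorname{dist}(\cdot,\Gamma)/\ell)^+$. Then

$$|\nabla\omega|\le\ell^{-1},\qquad\|\omega\|_{L^2(\Omega)}\le C\ell^{1/2},\qquad\|\nabla\omega\|_{L^2(\Omega)}\le C\ell^{-1/2}.$$

Let $\mathbf Y$ be $\omega$ times a fixed smooth extension of $\mathbf n$. Apply the divergence theorem to $2(\mathbf Y\cdot\nabla\mu)\nabla\mu-|\nabla\mu|^2\mathbf Y$. Since $\mu|_\Gamma=\theta$ and $\Delta\mu=\varphi_t$, we obtain Rellich's identity

$$\int_\Gamma(q^2-|\nabla_\Gamma\theta|^2)=\int_\Omega\Big(2(\mathbf Y\cdot\nabla\mu)\varphi_t+2\nabla\mu\cdot(\nabla\mathbf Y)\nabla\mu-|\nabla\mu|^2\operatorname{div}\mathbf Y\Big).$$

Therefore

$$Q^2\le C\ell^{-1}D+CP^{1/2}I^{1/2},\qquad\text{where } I=\int_\Omega\omega\,\frac{|\nabla\mu|^2}{M}.$$

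Using (5.3), integration by parts and $|\varphi|\le1$, we find

$$
\begin{aligned}
I&\le\int_\Omega\omega\,\nabla\mu\cdot\nabla\varphi+CD^{1/2}\\
&=\int_\Gamma q\varphi-\int_\Omega\omega\varphi\varphi_t-\int_\Omega\varphi\,\nabla\omega\cdot\nabla\mu+CD^{1/2}\\
&\le C\big(Q+\ell^{1/2}P^{1/2}+\ell^{-1/2}D^{1/2}\big).
\end{aligned}
$$

Young's inequality gives $P^{1/2}Q^{1/2}\le\epsilon Q^2+C_\epsilon P^{2/3}$ and $P^{1/2}(D/\ell)^{1/4}\le D/\ell+P^{2/3}$. Hence

$$Q^2\le C\big(\ell^{-1}D+P^{2/3}+\ell^{1/4}P^{3/4}\big).$$

Set $\mathcal R=P+D^2\ge1$ and choose $\ell=\mathcal R^{-1/5}$. Then $Q^2\le C\mathcal R^{7/10}$.

Lemma 1 and (1.2) give $\int_0^T\sigma\mathcal R\le C$. By Hölder's inequality,

$$\int_0^TQ^{4/3}\le C\int_0^T\mathcal R^{7/15}\le C\Big(\int_0^T\sigma\mathcal R\Big)^{7/15}\Big(\int_0^T\sigma^{-7/8}\Big)^{8/15}<\infty .\qquad∎$$

**Proof of Theorem 2(a).** Let $v=u^L-u^0$. It has mean zero and $v(0)=0$. Subtract (5.2) from (1.1) and test with $S_Lv$:

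$$\frac12\frac d{dt}\|v\|_{*,L}^2+(g(u^L)-g(u^0),v)=(\mathbb Jv,v)+\int_\Gamma q^0\,[S_Lv].$$

Write $Q=\|q^0\|_{L^2(\Gamma)}$. By Lemma 4 and Young's inequality, the last term is at most

$$\frac{c_0}4\|v\|_2^2+CL^{4/3}Q^{4/3}\|v\|_{*,L}^{2/3}.$$

With (2.2) this gives

$$\frac d{dt}\|v\|_{*,L}^2+c_0\|v\|_2^2\le C\|v\|_{*,L}^2+CL^{4/3}Q^{4/3}\|v\|_{*,L}^{2/3}.$$

Let $N=\sup_{[0,T]}\|v\|_{*,L}<\infty$. Gronwall's inequality and Lemma 5 yield

$$N^2+\int_0^T\|v\|_2^2\le CL^{4/3}N^{2/3}.$$

Thus $N\le CL$ and $\int_0^T\|v\|_2^2\le CL^2$. ∎

## 6. The limit $L\to\infty$

We treat $O=\Omega$ and $O=\Gamma$ separately. In this section functions are restricted to $O$, $V=H^1(O)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(O)$.

The difference $u^L-u^\infty$ need not have mean zero on $O$. We correct its mass with the following function, which does not depend on $L$.

**Lemma 6.** There are $\kappa\in(0,1)$ and

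$$\rho\in L^2(0,T;L^2(O))\cap L^\infty(0,T;V')\cap W^{1,1}_{\rm loc}((0,T];V')$$

such that

$$\int_O\rho=1,\qquad\rho=0\ \text{ a.e. on }\{|u^\infty|>\kappa\},\qquad\int_0^T\sqrt t\,\|\rho_t\|_{V'}\,dt<\infty.$$

*Proof.* Let $\phi=u^\infty|_O$ and $\phi_0=\phi(0)$. There are two cases.

* Suppose $|\phi_0|<1$ on a set of positive measure. Choose $H\in C_c^\infty(-1,1)$ with $\int_OH(\phi_0)>0$, and set $\tilde\rho=H(\phi)$.
* Otherwise $|\phi_0|=1$ a.e. Since $|\langle\phi_0\rangle_O|<1$, the function $\phi_0$ is not constant. As $O$ is connected, there is a smooth vector field $\mathbf Y$ with $-\int_O\phi_0\operatorname{div}\mathbf Y>0$, compactly supported if $O=\Omega$ and tangential if $O=\Gamma$. Choose a smooth $H$ with $H(s)=\pm1$ for $\pm s\ge\frac12$, and set $\tilde\rho=\mathbf Y\cdot\nabla H(\phi)$. Then $\langle\tilde\rho,\zeta\rangle=-\int_OH(\phi)\operatorname{div}(\zeta\mathbf Y)$ for $\zeta\in V$.

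In both cases, $\tilde\rho$ vanishes where $\phi$ lies outside a fixed compact subinterval of $(-1,1)$. Moreover,

$$\|\tilde\rho\|\le C(1+\|\phi\|_V),\qquad\|\tilde\rho\|_{V'}\le C,\qquad\|\tilde\rho_t\|_{V'}\le C\|\phi_t\|.$$

The function $m(t)=\langle\tilde\rho(t),1\rangle$ is continuous, with $m(0)>0$ and $|m'|\le C\|\phi_t\|$. Choose $t_0>0$ such that $m\ge m(0)/2$ on $[0,2t_0]$. Let $\chi$ be smooth, equal to $1$ on $[0,t_0]$ and to $0$ on $[2t_0,\infty)$. Set

$$\rho=\chi\,\frac{\tilde\rho}{m}+\frac{1-\chi}{|O|}.$$

By Theorem 1, $u^\infty$ is strictly separated for $t\ge t_0$, so the support condition holds for some $\kappa<1$. Also $\|\rho_t\|_{V'}\le C(1+\|\phi_t\|)$, so the weighted integral is finite by Lemma 1. The remaining properties are immediate. ∎

**Proof of Theorem 2(b).** Let $v=u^L-u^\infty$ and $z=w^L-w^\infty$ on $O$. For $\zeta\in V$,

$$\langle v_t,\zeta\rangle+\int_O\nabla z\cdot\nabla\zeta=\langle F,\zeta\rangle,\qquad\langle F,\zeta\rangle=\pm\frac1L\int_\Gamma[w^L]\,\zeta,$$

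with the plus sign for $\Omega$ and the minus sign for $\Gamma$. By (2.4), (1.2) and the trace theorem, $\|F\|_{L^2(0,T;V')}\le C/L$. Hence $r(t)=\int_Ov(t)$ satisfies

$$\|r'\|_{L^2(0,T)}\le C/L,\qquad|r(t)|\le C\sqrt t/L.\tag{6.1}$$

Put $e=v-r\rho$ and $G=F-r'\rho-r\rho_t$. By Lemma 6 and (6.1), $e\in W^{1,1}(0,T;V')$ has mean zero, $e(0)=0$, and

$$\|G\|_{L^1(0,T;V')}\le C/L.\tag{6.2}$$

Let $\mathcal N$ be the inverse of $-\Delta$ on mean-zero elements of $V'$, with Neumann conditions if $O=\Omega$. Set $y=\langle e,\mathcal Ne\rangle$. Then $\|v\|_{V'}\le C\sqrt y+C/L$. Testing with $\mathcal Ne$ gives

$$\tfrac12y'+(z,e)=\langle G,\mathcal Ne\rangle\le C\|G\|_{V'}\sqrt y.\tag{6.3}$$

Write $z=Mv-\mathbb Jv$, where $M=(g(u^L)-g(u^\infty))/v\ge c_0$, and $M=c_0$ where $v=0$. We claim that

$$M\le C/t\qquad\text{on }\{\rho\ne0\}.\tag{6.4}$$

On this set $|u^\infty|\le\kappa$. If $|u^L|\le(1+\kappa)/2$, then $M\le C$ because $g$ is locally Lipschitz. Otherwise $|v|\ge(1-\kappa)/2$, so $M\le C(1+\|w^L\|_\infty)$. Monotonicity and integrability of $\beta,\beta_\Gamma$ give $\Lambda(\delta)\le C/\delta$. Thus (1.3), which is uniform in $L$, proves (6.4).

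By (6.1) and (6.4),

$$(Mv,e)\ge\frac12\int_OMv^2-\frac{r^2}2\int_OM\rho^2\ge\frac{c_0}2\|v\|^2-\frac C{L^2}\|\rho\|^2 .$$

Apply (2.1) to $v$, extended by zero to the other part of $X$. This gives

$$|(\mathbb Jv,e)|\le\|\mathbb Jv\|\big(\|v\|+|r|\,\|\rho\|\big)\le\frac{c_0}4\|v\|^2+Cy+\frac C{L^2}(1+\|\rho\|^2).$$

So (6.3) becomes

$$y'+\frac{c_0}2\|v\|^2\le Cy+\frac C{L^2}(1+\|\rho\|^2)+C\|G\|_{V'}\sqrt y .$$

By Gronwall's inequality and (6.2),

$$\sup_{[0,T]}y+\int_0^T\|v\|^2\le\frac C{L^2}+\frac CL\sup_{[0,T]}\sqrt y .$$

The left side is therefore at most $C/L^2$. Adding the results for $\Omega$ and $\Gamma$ proves (b). ∎

## 7. Optimality of the rates

**Proof of Theorem 2(c).** Let $j\in\{0,\infty\}$, $v=u^L-u^j$ and $z=w^L-w^j$. Since separation is uniform in $L$, for every $\tau>0$ we have

$$\|z\|_{L^2(\tau,T;\mathcal L^2)}\le C_\tau\|v\|_{L^2(0,T;\mathcal L^2)}.\tag{7.1}$$

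Put $q^L=[w^L]/L$ for $0<L<\infty$, and $q^\infty=0$. The surface equations give, as distributions on $\Gamma\times(0,T)$,

$$q^L-q^j=\Delta_\Gamma z_\Gamma-\partial_tv_\Gamma.\tag{7.2}$$

We show that if either lower limit vanishes, then the solution is independent of $L$.

*The case $j=\infty$.* Suppose $\|v\|_{L^2(0,T;\mathcal L^2)}=o(1/L)$ along a sequence $L\to\infty$. By (7.1) and (7.2), $[w^L]=Lq^L\to0$ in distributions. By (2.4), (1.2) and (7.1), $w^L\rightharpoonup w^\infty$ in $L^2(0,T;\mathcal H^1)$. Hence $[w^\infty]=0$. Then $(u^\infty,w^\infty)$ is a weak solution on $[0,T]$ for every $L$, and uniqueness gives the claim.

*The case $j=0$.* Suppose $\|v\|_{L^2(0,T;\mathcal L^2)}=o(L)$ along a sequence $L\to0$. By (7.1) and (7.2), $q^L\to q^0$ in distributions.

Let $\zeta\in C_c^\infty(\overline\Omega\times(0,T))$ vanish on $\Gamma$. Test both equations with $(\zeta,0)$, subtract, and integrate by parts. Since $z_\Omega|_\Gamma=z_\Gamma-Lq^L$, we get

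$$L\int_0^T\!\!\int_\Gamma q^L\partial_{\mathbf n}\zeta=\int_0^T\!\!\int_\Gamma z_\Gamma\,\partial_{\mathbf n}\zeta-\int_0^T\!\!\int_\Omega(v_\Omega\zeta_t+z_\Omega\Delta\zeta)=o(L).$$

The normal derivative $\partial_{\mathbf n}\zeta$ can be any test function on $\Gamma\times(0,T)$. Hence $q^0=0$. By (5.2), $(u^0,w^0)$ is a weak solution on $[0,T]$ for every $L$, and uniqueness again gives the claim. ∎

The second alternative in (c) does occur. Take constant data $u_0=(s_1,s_2)\in(-1,1)^2$ with

$$\beta(s_1)+\pi(s_1)\ne\beta_\Gamma(s_2)+\pi_\Gamma(s_2).$$

Then $u^\infty\equiv u_0$ and $[w^\infty]\ne0$, so $u^\infty\ne u^0$.

## 8. The Yosida approximation

**Proof of Theorem 3.** Let $v=u_\varepsilon-u$, $\xi=\beta(u)$ and $\alpha'=\alpha/(1+\alpha)$. By (3.8), $|\xi|\le C(1+|\ln\sigma|)$. Since $\beta_\varepsilon(u+\varepsilon\xi)=\xi$, we can write

$$\beta_\varepsilon(u_\varepsilon)-\xi=M\,(v-\varepsilon\xi),\qquad\alpha'\le M\le1/\varepsilon .$$

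Here $M$ is a difference quotient of $\beta_\varepsilon$, and we set $M=\alpha'$ where $v=\varepsilon\xi$.

By (A3), we can fix $\vartheta\in(0,1)$ with

$$c_2:=\min\{a_*-\gamma_1,\ a_\circledast-\gamma_2\}+(1-\vartheta)\alpha'>0.$$

Let $\mathcal S=\{\vartheta|v|<\varepsilon|\xi|\}$. Pointwise,

$$(\beta_\varepsilon(u_\varepsilon)-\xi)\,v\ge(1-\vartheta)\alpha'v^2-\vartheta^{-1}\varepsilon^2M\xi^2\,\mathbf 1_{\mathcal S}.$$

Test the equation for $v$ with $S_Lv$ and use (2.2):

$$\frac d{dt}\|v\|_{*,L}^2+c_2\|v\|_2^2\le C\|v\|_{*,L}^2+C\varepsilon^2\int_XM\xi^2\,\mathbf 1_{\mathcal S}.\tag{8.1}$$

Let $p=(I+\varepsilon\beta)^{-1}u_\varepsilon$, so that $\beta(p)=\beta_\varepsilon(u_\varepsilon)$. The resolvent is a contraction, so on $\mathcal S$,

$$|p-u|\le|v-\varepsilon\xi|\le C\varepsilon(1+|\ln\sigma|).$$

Set $t_\varepsilon=A\varepsilon|\ln\varepsilon|$, with $A$ large and fixed. For small $\varepsilon$ and $t\ge t_\varepsilon$, the last bound is at most $c\sigma/2$, where $c$ is the constant in (1.4). Then $|p|,|u|\le1-c\sigma/2$ on $\mathcal S$, and therefore

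$$M\le\max_{|s|\le1-c\sigma/2}\beta'(s)\le C/\sigma\qquad\text{on }\mathcal S.$$

For $t<t_\varepsilon$ we use $M\le1/\varepsilon$. The time integral of the last term in (8.1) is thus at most

$$C\varepsilon\int_0^{t_\varepsilon}(1+|\ln t|)^2\,dt+C\varepsilon^2\int_{t_\varepsilon}^T\frac{(1+|\ln\sigma|)^2}{\sigma}\,dt\le C\varepsilon^2|\ln\varepsilon|^3 .$$

Gronwall's inequality completes the proof. ∎
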